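\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[T1]{fontenc}
\usepackage{enumerate}
\usepackage[all]{xy}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem*{theorem1}{Theorem 1}
\newtheorem*{theorem2}{Theorem 2}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{df}[theorem]{\textsc{Definition}}
\numberwithin{equation}{section}

\newcommand{\add}{\operatorname{add}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\Ker}{\operatorname{Ker}}

\begin{document}

\title[Generalized weighted surface algebras]{Generalized weighted surface algebras\\ via one tilting complex}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Skowro\'nski and Skowyrski introduced the weighted generalized triangulation algebras and showed that, apart from singular cases, they are tame symmetric algebras of period $4$, derived equivalent to weighted triangulation algebras. We give a short proof of this result. It uses a single two-term tilting complex, whose endomorphism algebra is recovered from an idempotent subalgebra by means of an exact sequence. Neither a basis of the generalized algebra nor the theory of virtual mutations is needed. We also point out a zero relation which, in one configuration, has to be deleted from the original definition.
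\end{abstract}

\maketitle

\section{Introduction and the main results}\label{sec:intro}

We work over an algebraically closed field $K$ of arbitrary characteristic, and we compose paths from left to right. A finite-dimensional algebra $A$ is \emph{symmetric} if $A\cong\Hom_K(A,K)$ as bimodules. It is \emph{periodic of period $n$} if $n$ is the least positive integer for which the $n$-th syzygy of the bimodule $A$ is isomorphic to $A$.

The principal source of tame symmetric algebras of period $4$ is the class of weighted triangulation (or surface) algebras of Erdmann and Skowro\'nski \cite{ES2,ES5,ES9}, together with their socle deformations \cite{BEHSY}. Their quivers are glued from blocks of three types, I--III. Holm, Skowro\'nski and Skowyrski \cite{HSS} found that tilting these algebras at sources of virtual arrows produces new algebras, the virtual mutations, whose quivers involve a fourth block. Skowro\'nski and Skowyrski \cite{SS} then admitted a fifth block and defined the \emph{weighted generalized triangulation algebras}. Both additional blocks come from the work of Fomin, Shapiro and Thurston \cite{FST}.

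Each weighted generalized triangulation algebra $\Lambda$ determines a weighted triangulation algebra $\Lambda^\Delta$ with the same vertices. As in \cite[Sections 5 and 7]{SS}, we assume that there are at least two vertices and that $\Lambda^\Delta$ is not a singular disc, triangle, tetrahedral or spherical algebra. Our purpose is to reprove the two main results of \cite{SS}.

\begin{theorem1}
Every weighted generalized triangulation algebra $\Lambda$ is
\begin{enumerate}[(i)]
\item finite-dimensional and symmetric,
\item tame and representation-infinite,
\item periodic of period $4$.
\end{enumerate}
\end{theorem1}

\begin{theorem2}
There is a derived equivalence between $\Lambda$ and $\Lambda^\Delta$.
\end{theorem2}

In one configuration the relations printed in \cite{SS} include a path which spans the socle of a projective module. This relation must be omitted, since otherwise both theorems fail (Remark \ref{rem:def}). In all other cases our algebras are exactly those of \cite{SS}.

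The proof in \cite{SS}, which to our knowledge is the only one in the literature, has three stages. First a basis of $\Lambda$ is constructed. Next the main theorem of \cite{HSS}, extended to nonzero border functions, leads from $\Lambda^\Delta$ to an intermediate algebra. Finally that algebra is given a new presentation and is tilted again.

We tilt only once, with a complex which combines the summands used in \cite{HSS} and \cite{SS}. The homomorphism $\Phi$ from $\Lambda$ to its endomorphism algebra is also adapted from those papers. The saving lies in the proof that $\Phi$ is bijective. Let $e$ be the sum of the idempotents at the vertices where no tilting takes place. On $e\Lambda e$ it is enough to find a spanning set, because $\Phi$ carries this set to a known basis of $e\Lambda^\Delta e$. The annihilators of three arrows extend bijectivity to $e\Lambda$, and the exact sequence of a mapping cone extends it to $\Lambda$. Like \cite{SS}, we rely on general facts about derived equivalences and on the known properties of weighted triangulation algebras. No result of \cite{HSS} or \cite{SS} is used.

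Section \ref{sec:der} states the facts on derived equivalences, and Sections \ref{sec:quiv} and \ref{sec:alg} contain the definitions. The spanning set is obtained in Section \ref{sec:span}. Section \ref{sec:wta} treats $\Lambda^\Delta$ and the annihilators, and the theorems are proved in Section \ref{sec:proof}. Unexplained terminology can be found in \cite{ASS,SY}.

\section{Derived equivalences of algebras}\label{sec:der}

The algebras in this section are finite-dimensional, and $K^b(P_A)$ is the homotopy category of bounded complexes of finitely generated projective right $A$-modules.

\begin{theorem}\label{thm:inv}
Let $B$ be derived equivalent to a symmetric algebra $A$. Then $B$ is symmetric. If $A$ is tame, representation-infinite, or periodic of period $n$, then $B$ has the same property.
\end{theorem}

For symmetry see \cite[Corollary 5.3]{Ric3}, and for periodicity \cite[Theorem 2.9]{ES1}. The assertions on representation type follow from \cite[Corollary 2.2]{Ric2}, \cite{CB} and \cite{KZ}.

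The next construction is due to Okuyama \cite{O} and Rickard \cite{Ric2}. In this form it is \cite[Proposition 2.1]{Du} combined with \cite[Theorem 6.4]{Ric1}.

\begin{prop}\label{prop:OR}
Let $A$ be a basic symmetric algebra, $e$ an idempotent, and $u:(1-e)A\to P$ a left $\add(eA)$-approximation. Then the direct sum $T$ of $eA$ and the mapping cone of $u$ is a tilting complex. Hence $\End_{K^b(P_A)}(T)$ is derived equivalent to $A$.
\end{prop}

\section{Generalized triangulation quivers}\label{sec:quiv}

A \emph{block} is one of five quivers with distinguished vertices, called outlets. Type I is a loop at an outlet, called a \emph{border loop}. Type II is an oriented triangle on three outlets. Type III is a $2$-cycle between an outlet and a second vertex, with a loop at the second vertex. Types IV and V are
$$
\xymatrix@R=0.5cm{ & x\ar[ld]_{\alpha} & \\ a\ar[rr]^{\tau} & & b\ar[lu]_{\beta}\ar[ld]^{\nu} \\ & d\ar[lu]^{\delta} & }
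\qquad\qquad
\xymatrix@R=0.5cm{ & x_2\ar[r]^{\sigma}\ar[rdd]_(0.25){\eta} & x_1\ar[rd]^{\omega} & \\ z\ar[ru]^{\gamma}\ar[rd]_{\phi} & & & z \\ & y_2\ar[r]_{\epsilon}\ar[ruu]^(0.25){\rho} & y_1\ar[ru]_{\psi} & }
$$
with outlets $a,b$ and $z$, respectively (the vertex $z$ is drawn twice).

A \emph{generalized triangulation quiver} is a connected quiver $Q$ obtained from finitely many blocks by identifying every outlet with exactly one outlet of another block. One triangle is marked in each block of type IV or V, and we choose the labels so that it is $\tau\beta\alpha$ or $\gamma\sigma\omega$. The same letters are used in all blocks of a given type. Note that $a\neq b$ in $Q$.

Let $X$ be the set of all vertices labelled $x$, $x_1$ or $x_2$, and let $Q^*$ be the full subquiver on the other vertices. We call the arrows in blocks of types I--III \emph{ordinary}. Let $f$ be the permutation of $Q_1^*$ which fixes the border loops, rotates the three arrows of each block of type II or III, and has the further cycles $(\tau\ \nu\ \delta)$ and $(\phi\ \epsilon\ \psi)$.

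In $Q^*$ the vertices $d,y_1,y_2$ have one incoming and one outgoing arrow, and all other vertices have two of each. Put $\bar\theta=\theta$ for $\theta=\delta,\epsilon,\psi$. For any other $\theta\in Q_1^*$ let $\bar\theta$ be the second arrow of $Q^*$ starting at the source $s(\theta)$. The permutation $g(\theta)=\overline{f(\theta)}$ satisfies
$$
g^{-1}(\bar\theta)=f^2(\theta),\qquad f(g^{-1}(\theta))=\bar\theta,
$$
and it acts by $\nu\mapsto\delta\mapsto\bar\tau$, $\ \tau\mapsto\bar\nu$ and $\phi\mapsto\epsilon\mapsto\psi\mapsto\bar\phi$. A \emph{$g$-path} is a trivial path of $Q^*$ or a path $\theta g(\theta)\cdots g^r(\theta)$. Let $n_\theta$ be the length of the $g$-orbit of $\theta$. Then $n_\nu\geqslant3$ and $n_\phi\geqslant4$. Also $n_\theta\geqslant3$ for a border loop $\theta$, because $g(\theta)=\bar\theta$ is not a loop.

\section{Weighted generalized triangulation algebras}\label{sec:alg}

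Fix positive integers $m_\theta$ (\emph{weights}) and nonzero scalars $c_\theta$ (\emph{parameters}) for $\theta\in Q_1^*$, both constant on $g$-orbits. Fix also a scalar $b_\theta$ for each border loop $\theta$ (the \emph{border function}). An arrow $\theta$ is \emph{virtual} if $m_\theta n_\theta=2$. It is required that $m_\theta n_\theta\geqslant2$ always, that $m_\theta n_\theta\geqslant3$ if $\bar\theta$ is virtual, and that $m_\theta n_\theta\geqslant4$ if $\bar\theta$ is a virtual loop. By Section \ref{sec:quiv}, a virtual arrow is ordinary or of type $\tau$, and is never a border loop.

Let $A_\theta$ and $B_\theta$ be the $g$-paths starting with $\theta$ of lengths $m_\theta n_\theta-1$ and $m_\theta n_\theta$. We put
$$
h_\theta=\theta f(\theta)-c_{\bar\theta}A_{\bar\theta},\qquad
L_\theta=g^{-1}(\theta)\,\theta f(\theta),\qquad
R_\theta=\theta f(\theta)\,g(f(\theta)).
$$
Since $A_{\bar\theta}f^2(\theta)=B_{\bar\theta}$ and $\theta A_{g(\theta)}=B_\theta$, in $KQ^*$ we have
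\begin{equation}\label{eq:comm}
h_\theta f^2(\theta)-\theta h_{f(\theta)}=c_\theta B_\theta-c_{\bar\theta}B_{\bar\theta}.
\end{equation}
An arrow $\theta$ is called \emph{good} if it is ordinary or of type $\tau$ and satisfies none of the following conditions:
\begin{enumerate}
\item[(E1)] $\bar\theta$ is virtual;
\item[(E2)] $(m_{\bar\theta},n_{\bar\theta})=(1,3)$ and $f(\bar\theta)$ is virtual;
\item[(E3)] $(m_{\bar\theta},n_{\bar\theta})=(1,3)$ and $\bar\theta$ is of type $\nu$.
\end{enumerate}
In (E2) the virtual arrow $f(\bar\theta)$ is ordinary, because $\bar\theta$ is not of type $\delta$.

\begin{lem}\label{lem:good}
All virtual arrows and all arrows $\tau$ are good.
\end{lem}

\begin{proof}
Let $\theta$ be virtual. The restrictions on weights exclude (E1). They also exclude (E2), under which both $f^2(\bar\theta)=g^{-1}(\theta)$ and $\overline{f^2(\bar\theta)}=g(f(\bar\theta))$ would be virtual. Under (E3) we would have $\theta=g(\tau)$, hence $g(\theta)=\tau$ and
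$f^2(\theta)=g^{-1}(\nu)=g(\delta)=\bar\tau=f(\theta)$. Then $\theta$ would be a border loop, which it is not.

The arrow $\bar\tau=g(\delta)$ is not virtual, as $n_\nu\geqslant3$. Suppose that $(m_\nu,n_\nu)=(1,3)$. Then $\bar\tau=g^{-1}(\nu)$ ends at the outlet $b$, so it is not of type $\nu$. Moreover $f(\bar\tau)=\bar\nu$ is not virtual, since no virtual arrow satisfies (E3). Thus $\tau$ is good.
\end{proof}

\begin{df}\label{df:alg}
The \emph{weighted generalized triangulation algebra} given by these data is $\Lambda=KQ/I$, where $I$ is generated by
\begin{enumerate}[(1)]
\item $h_\theta-b_\theta B_\theta$ for the border loops $\theta$, and $h_\theta$ for the other ordinary arrows $\theta$;
\item $L_\theta$ and $R_\theta$ for the good ordinary arrows $\theta$;
\item for each block of type IV,
$$h_\nu-\beta\alpha,\quad h_\delta,\quad h_\tau,\quad \alpha\tau,\quad \tau\beta,\quad L_\tau,\quad R_\delta;$$
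\item for each block of type V,
\begin{gather*}
h_\phi-\gamma\eta,\quad h_\epsilon-\rho\omega,\quad h_\psi,\quad \gamma\sigma-\phi\rho,\quad \sigma\omega-\eta\psi,\quad \omega\gamma,\quad \omega\phi,\quad \psi\gamma,\\
\phi\epsilon\psi\phi,\quad \epsilon\psi\phi\epsilon,\quad \psi\phi\epsilon\psi,\quad B_\phi\bar\phi.
\end{gather*}
\end{enumerate}
\end{df}

\begin{rem}\label{rem:def}
This is \cite[Definition 4.1]{SS}, with the paths $\theta g(\theta)f(g(\theta))$ indexed by their middle arrows. The paths of this shape in items 3), 4) and 6) there are exactly the $L_\theta$ with $\theta$ good, and by Lemma \ref{lem:good} they include all $L_\tau$.

There is one difference. For an ordinary arrow $\theta=\bar\nu$ satisfying (E3), that definition omits $L_\theta$, but its item 5) retains $R_\theta$. In $\Lambda$ this path equals $c_\nu\nu\delta\tau=c_\nu^2B_\nu$. If such paths are factored out, then $\nu\delta$ is annihilated by both arrows $\tau,\bar\tau$ starting at $a$. It remains nonzero, by Lemma \ref{lem:S} and Step 1 in Section \ref{sec:proof}. We obtain a socle element running from $b$ to $a\neq b$, so the quotient is not symmetric. The exception (E3) must therefore apply to $R_\theta$ as well as to $L_\theta$.
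\end{rem}

\section{A spanning set}\label{sec:span}

Let $e$ be the sum of the idempotents $e_i$ with $i\in Q_0^*$. We show that $e\Lambda e$ is spanned by $g$-paths, using a reduction of paths of the kind found in \cite{ES5} and \cite[Section 5]{SS}.

Call $\Lambda$ \emph{degenerate} if $Q$ consists of two blocks of type IV whose arrows $\tau,\tau'$ are parallel, all weights are $1$, and $c_\tau c_{\tau'}=1$. In this section we assume that $\Lambda$ is not degenerate. Lemma \ref{lem:rel} will show that this follows from our assumption on $\Lambda^\Delta$.

\begin{lem}\label{lem:S}
The element $S_i=c_\theta B_\theta$ of $\Lambda$ depends only on $i=s(\theta)$. The sum $S=\sum_{i\in Q_0^*}S_i$ satisfies $S\theta=\theta S=0$ for all $\theta\in Q_1^*$.
\end{lem}

\begin{proof}
If two arrows of $Q^*$ start at $i$, choose one, $\theta$, which is not a border loop. According as $\theta$ is ordinary or of type $\tau$, $\nu$, $\phi$, the left side of \eqref{eq:comm} equals $0$, $-\tau\beta\alpha$, $\beta\alpha\tau$ or $\gamma\eta\psi-\phi\rho\omega$. All of these vanish in $\Lambda$, so $S_i$ is well defined. From $B_\theta\theta=\theta B_{g(\theta)}$ we get $S\theta=\theta S$ for all $\theta\in Q_1^*$.

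The element $S\theta$ is a multiple of $\theta B_{f(\theta)}$, which begins with $R_\theta$. It is also a multiple of $B_{\bar\theta}\theta$, which ends with $L_{f^2(\theta)}$. Hence it vanishes for good ordinary arrows and for $\delta$ and $\nu$. It vanishes for an ordinary arrow with (E1) too, since then $f^2(\theta)=g^{-1}(\bar\theta)$ is virtual, and so good. For an ordinary arrow with (E2) or (E3), the arrow $f(\bar\theta)$ is ordinary and virtual, or of type $\delta$. Therefore $h_{f(\bar\theta)}=0=R_{f(\bar\theta)}$, and
$$S\theta=\bar\theta f(\bar\theta)f^2(\bar\theta)\theta=\bar\theta R_{f(\bar\theta)}=0.$$
In a block of type V the relation $h_\psi=0$ gives $S_{y_2}=\epsilon\psi\phi$ and $S_{y_1}=\psi\phi\epsilon$, so $\phi S$, $S\epsilon$ and $S\psi$ vanish by definition.

Finally, suppose that $S\tau\neq0$. Write $B_{\bar\tau}=\pi\nu\delta$, where $\pi$ is a $g$-path from $a$ to $b$. As $\nu\delta\tau=S_b$, we have $S\tau=c_{\bar\tau}\pi S$. By the cases already settled, all arrows of $\pi$ are of type $\tau$. Let $\tau'$ be the last one, and use primes for its block. The path $\pi S=\pi\nu'\delta'\tau'$ contains $L_{\tau'}$ unless $\pi=\tau'$. Thus $\tau'=\bar\tau$ is parallel to $\tau$, and
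$$B_{\tau'}=\tau'\nu\delta,\qquad S\tau=c_{\tau'}S\tau'.$$
In particular $S\tau'\neq0$, so the same argument gives $B_\tau=\tau\nu'\delta'$ and $S\tau'=c_\tau S\tau$. It follows that $\Lambda$ is degenerate, a contradiction.
\end{proof}

Let $\mathcal B$ be the family consisting of the $e_i$ and $S_i$, for $i\in Q_0^*$, and of the nontrivial proper initial subpaths of the $B_\theta$, for $\theta\in Q_1^*$.

\begin{prop}\label{prop:span}
Every path of $Q^*$, other than the square of a border loop, is equal in $\Lambda$ to a scalar multiple of a member of $\mathcal B$. The family $\mathcal B$ spans $e\Lambda e$.
\end{prop}

\begin{proof}
By a \emph{monomial} we mean a scalar multiple, possibly zero, of a nontrivial $g$-path which is not a single border loop. Every $A_\theta$ is a monomial. Let $\pi=\pi'\theta$ be such a $g$-path, with last arrow $\theta$. We show by induction on its length that $\pi f(\theta)$ is a monomial.

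This is clear for $\theta=\nu,\phi,\epsilon$, where $f(\theta)=g(\theta)$. In all other cases
$$\pi f(\theta)=c_{\bar\theta}\,\pi'A_{\bar\theta};$$
if $\theta$ is a border loop, we use here that $\pi'$ is nontrivial and so annihilates $B_\theta$. The right side is a monomial if $\pi'$ is trivial or $\theta=\delta,\psi$. So assume that $\theta$ is ordinary or of type $\tau$, and that $\pi'$ ends with $\theta'=g^{-1}(\theta)$. Note that $f(\theta')=\bar\theta$. If $\theta$ is good, then $\pi f(\theta)$ ends with $L_\theta=0$. Otherwise we are in one of three cases.
\begin{enumerate}
\item[(E1)] Here $\pi'A_{\bar\theta}=\pi'f(\theta')$. As $f(\theta')$ is virtual, $\theta'$ is not a border loop, and the induction hypothesis applies.
\item[(E2)] The arrow $\iota=\overline{\theta'}=g(f(\bar\theta))$ is virtual, and $f(\iota)=g(\bar\theta)$. Hence
$$\theta'A_{\bar\theta}=\theta'f(\theta')f(\iota)=c_\iota\,\iota f(\iota)=c_\iota c_{\theta'}A_{\theta'}.$$
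\item[(E3)] Here $\theta'=\tau$ and $\theta'A_{\bar\theta}=\tau\nu\delta=S_a=c_{\theta'}B_{\theta'}$.
\end{enumerate}
In the last two cases $\theta'A_{\bar\theta}$ is a multiple of a $g$-path starting with $\theta'$, so $\pi'A_{\bar\theta}$ is a monomial. This completes the induction.

Thus monomials are closed under right multiplication by arrows of $Q^*$. Every arrow other than a border loop is a monomial. For a border loop $\theta$, so are $\theta g(\theta)$ and $\theta^2\theta''=c_{\bar\theta}A_{\bar\theta}\theta''$, for any $\theta''\in Q_1^*$. Hence every path of $Q^*$ other than such a $\theta^2$ is a multiple of a $g$-path. By Lemma \ref{lem:S} it is a multiple of a member of $\mathcal B$.

The square of a border loop lies in the span of $\mathcal B$ by its defining relation. A path of $Q$ with both ends in $Q^*$ can leave $Q^*$ only along $\beta\alpha=h_\nu$, $\gamma\eta=h_\phi$, $\rho\omega=h_\epsilon$ or $\gamma\sigma\omega=h_\phi\psi$. So $\mathcal B$ spans $e\Lambda e$.
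\end{proof}

\section{Weighted triangulation algebras}\label{sec:wta}

If all blocks have types I--III, then $Q=Q^*$ and the algebra of Definition \ref{df:alg} is a (socle deformed) \emph{weighted triangulation algebra}. The border relation in \cite{BEHSY} has $B_{\bar\theta}$ in place of $B_\theta$; by \eqref{eq:comm} for $\bar\theta$ this makes no difference. As in that paper, the word singular refers to the algebra with zero border function. We quote the following from \cite[Theorems 1.1--1.3, Sections 2 and 3, Lemma 4.7]{ES5}, with the correction \cite{ES9}, and from \cite[Theorem 1.1, Proposition 2.3]{BEHSY}.

\begin{theorem}\label{thm:ES}
Let $\Gamma$ be a weighted triangulation algebra which is not a singular disc, triangle, tetrahedral or spherical algebra.
\begin{enumerate}[(1)]
\item $\Gamma$ is finite-dimensional, symmetric, tame, representation-infinite, and periodic of period $4$.
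\item The arrows generate $\rad\Gamma$, and only the virtual ones lie in $\rad^2\Gamma$. The family $\mathcal B$ is a basis of $\Gamma$, and $S_i$ spans the socles of $e_i\Gamma$ and $\Gamma e_i$.
\end{enumerate}
\end{theorem}

In particular, $\dim\Gamma e_i$ is the sum of the numbers $m_\theta n_\theta$ over the two arrows $\theta$ ending at $i$.

We return to an arbitrary $\Lambda$ and recall the construction of $\Lambda^\Delta$ from \cite[Section 6]{SS}. The quiver $Q^\Delta$ arises by replacing each block of type IV with the two blocks of type II
$$a\xrightarrow{p}x\xrightarrow{\xi}d\xrightarrow{\delta}a,\qquad x\xrightarrow{q}b\xrightarrow{\nu}d\xrightarrow{\mu}x,$$
and each block of type V with the three blocks of type II
$$y_1\xrightarrow{p}x_2\xrightarrow{\xi}y_2\xrightarrow{\epsilon}y_1,\quad
x_2\xrightarrow{q}x_1\xrightarrow{\lambda}y_2\xrightarrow{\mu}x_2,\quad
y_1\xrightarrow{\psi}z\xrightarrow{\zeta}x_1\xrightarrow{\kappa}y_1.$$
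We regard paths of $Q^*$ as paths of $Q^\Delta$ by substituting
$$\tau=pq,\qquad \phi=\zeta\lambda.$$
A superscript $\Delta$ marks notions formed in $Q^\Delta$; symbols without it keep their meaning in $Q^*$. The substitution turns each $g$-cycle into a $g^\Delta$-cycle, which is given the same weight and parameter. The remaining $g^\Delta$-cycles are $(\xi\ \mu)$ and, for type V, $(p\ q\ \kappa)$. They get weight and parameter $1$. The border function is unchanged. The restrictions on weights still hold, and these data define the weighted triangulation algebra $\Gamma=\Lambda^\Delta$.

Each of the additional cycles passes through $Q_0^*$ only once. So the substitution identifies $\mathcal B$ with the part of $\mathcal B^\Delta$ having both ends in $Q_0^*$, and therefore
\begin{equation}\label{eq:basis}
\mathcal B\text{ is a basis of }e\Gamma e.
\end{equation}
The relations of type (1) for the new triangles are, for type IV,
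\begin{equation}\label{eq:IV}
\begin{gathered}
\mu=\delta p,\qquad \xi=q\nu,\qquad p\xi=c_{\bar\tau}A_{\bar\tau},\qquad \mu q=c_\delta A_\delta,\\
\xi\delta=c_{\bar\nu}\,qA_{\bar\nu},\qquad \nu\mu=c_{\bar\nu}A_{\bar\nu}\,p,
\end{gathered}
\end{equation}
and, for type V,
\begin{equation}\label{eq:V}
\begin{gathered}
\mu=\epsilon p,\qquad \xi=q\lambda,\qquad \psi\zeta=pq,\qquad \lambda\mu=\kappa p,\qquad \xi\epsilon=q\kappa,\\
p\xi=c_\psi A_\psi,\qquad \mu q=c_\epsilon A_\epsilon\zeta,\qquad \zeta\kappa=c_{\bar\phi}A_{\bar\phi},\qquad \kappa\psi=c_\epsilon\lambda A_\epsilon.
\end{gathered}
\end{equation}
For each block of type V we put $\chi=\lambda\epsilon-\kappa$.

\begin{lem}\label{lem:rel}
\begin{enumerate}[(1)]
\item The generators in Definition \ref{df:alg} which lie in $KQ^*$ vanish in $\Gamma$.
\item In $\Gamma$ we have $qh_\nu=0=h_\nu p$ for type IV, and for type V
$$h_\phi=\zeta\chi,\qquad \chi p=0,\qquad h_\epsilon\zeta=0,\qquad \psi h_\phi=0,\qquad h_\phi\psi=\phi h_\epsilon.$$
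\item $\Lambda$ is not degenerate.
\end{enumerate}
\end{lem}

\begin{proof}
(1) For ordinary $\theta$ the last arrow $f^2(\theta)$ of $B_{\bar\theta}$ is ordinary, so the relations of type (1) become relations of $\Gamma$. The equalities $h_\tau=h_\delta=h_\psi=0$ follow from \eqref{eq:IV} and \eqref{eq:V}. Since $h_\psi=0$, each of the last four paths in (4) is, up to a scalar, a product of an arrow and a socle element $S_i$. So these paths vanish.

We claim that if $\theta$ is good in $Q^*$, then its first arrow in $Q^\Delta$ (that is, $\theta$ or $p$) is good in $Q^\Delta$. Suppose that the latter satisfies (E1) or (E2). Then $B_{\bar\theta}$ has length at most $3$ in $Q^\Delta$, while it has length at least $3$ in $Q^*$. So the substitution does not change $B_{\bar\theta}$, the condition in question is (E2), and $\bar\theta$ is of type $\nu$ or ordinary. In the first case $\theta$ satisfies (E3). In the second, $f(\bar\theta)$ is virtual in $Q^\Delta$, hence in $Q^*$, and $\theta$ satisfies (E2). This proves the claim.

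For a good ordinary $\theta$, the paths $L_\theta$ and $R_\theta$ therefore contain the relations $L^\Delta_\theta$ and $R^\Delta_\theta$. Likewise $L_\tau=g^{-1}(\tau)p\xi$ contains the relation $L_p^\Delta$. Finally $R_\delta=\mu q\,g(\tau)$ contains $R^\Delta_\mu$, and the virtual arrow $\mu$ is good by Lemma \ref{lem:good}.

(2) The last two equalities are \eqref{eq:comm} for $\theta=\psi$ and $\theta=\phi$. The others are read off from \eqref{eq:IV} and \eqref{eq:V}.

(3) If $\Lambda$ were degenerate, $h_\nu=\nu\delta-c_\tau\nu'\delta'=-c_\tau h_{\nu'}$ would be a nonzero element of $e_b\Gamma e_a$ annihilated by both arrows $p,p'$ starting at $a$. It would lie in the socle $KS_b$ of $e_b\Gamma$, which is impossible because $a\neq b$.
\end{proof}

To each vertex $k\in X$ we attach a vertex $k'\in Q_0^*$, an arrow $u_k:k'\to k$ of $Q^\Delta$, and three arrows of $Q$, as follows.
$$
\begin{array}{c|ccccc}
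k & k' & u_k & \theta_k & w_k & v_k\\ \hline
x & a & p & \nu & \beta & \alpha\\
x_1 & z & \zeta & \epsilon & \rho & \omega\\
x_2 & y_1 & p & \phi & \gamma & \eta
\end{array}
$$
Put $h_k=h_{\theta_k}$ and $N_k=m_{\theta_k}n_{\theta_k}$. Thus $w_kv_k=h_k$ in $\Lambda$, and $h_ku_k=0$ in $\Gamma$. Since $\mu\in\Gamma p$, and since $pq=\psi\zeta$ and $q\notin\rad^2\Gamma$ for type V, we have
\begin{equation}\label{eq:coker}
\Gamma e_k=\Gamma u_k\oplus Ke_k\quad(k=x,x_2),\qquad
\Gamma e_{x_1}=\Gamma\zeta\oplus Ke_{x_1}\oplus Kq.
\end{equation}
Let $\ell_k=\{r\in\Gamma e_{k'}:ru_k=0\}$. For $k=x$ and $k=x_2$ this is the second syzygy of a simple module, which was determined in \cite[Lemma 5.6]{ES5} and \cite[Lemma 5.2]{ES9}. We give a direct argument.

\begin{prop}\label{prop:ann}
We have $\ell_k=\Gamma h_k$ for $k=x,x_1$, and $\ell_{x_2}=\Gamma h_{x_2}+K\chi$. Moreover $\dim e\Gamma h_k\geqslant N_k-1$ for all $k\in X$.
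\end{prop}

\begin{proof}
Let $M$ be the length of $B_{\theta_k}$ in $Q^\Delta$ and, for $k=x$, let $M'$ be that of $B_\tau$. By \eqref{eq:coker}, the number $\dim\ell_k=\dim\Gamma e_{k'}-\dim\Gamma u_k$ equals
$$(M+M')-(M'+1),\qquad 2M-(M+1),\qquad (M+3)-4$$
for $k=x,x_1,x_2$, respectively. So it is always $M-1$. The spaces in the statement lie in $\ell_k$ by Lemma \ref{lem:rel}(2), and it remains to bound dimensions from below.

\emph{Type V.} Write $B_{\bar\phi}=C\phi\epsilon\psi$. The path $C$ is nontrivial, so $U=1-c_\phi C$ is a unit of $\Gamma$. We have $h_\epsilon=\epsilon\psi U$ and $h_\phi=U\phi\epsilon$. Hence $\Gamma h_\epsilon\cong\Gamma\epsilon\psi$ and $\Gamma h_\phi=\Gamma\zeta\lambda\epsilon$. Counting the basis paths which end with $\epsilon\psi$ or $\zeta\lambda\epsilon$, we see that these modules have dimensions at least $M-1$ and $M-2$. In both cases $N_k-1$ of these paths start in $Q_0^*$. Finally $\chi\neq0$, so $\chi\notin\Gamma\zeta\chi=\Gamma h_\phi$ by Nakayama's lemma.

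\emph{Type IV.} The element $h=h_\nu$ is nonzero by \eqref{eq:basis}. Let $\pi_i$ be the path of length $i$ such that $\pi_i\nu$ is a $g^\Delta$-path, and let $r$ be maximal with $\pi_rh\neq0$. All other $g^\Delta$-paths ending at $b$ end with $q$, and so annihilate $h$. Hence $\pi_0h,\dots,\pi_rh$ span $\Gamma h$. As $\rad^r(\Gamma h)\neq0$, they form a basis, and $\pi_rh$ lies in the socle $KS_a$ of $\Gamma e_a$. So there is a scalar $t\neq0$ with
$$c_{\bar\nu}\,\pi_rA_{\bar\nu}=\pi_r\nu\delta-tS_a.$$
The path on the left visits both $a$ and $b$. By Proposition \ref{prop:span}, applied to $\Gamma$, it is a multiple of a single basis element. If $r+2<M$, the right side would involve two basis elements. Thus $r\geqslant M-2$ and $\dim\Gamma h\geqslant M-1$. Exactly $N_k-1$ of the paths $\pi_0,\dots,\pi_{M-2}$ start in $Q_0^*$, which gives the last assertion.
\end{proof}

\section{Proofs of Theorems 1 and 2}\label{sec:proof}

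Put $P_i=e_i\Gamma$, and identify $\Hom_\Gamma(P_j,P_i)$ with $e_i\Gamma e_j$, so that composition is multiplication. From now on $\Hom$ is taken in $K^b(P_\Gamma)$. Let $T=\bigoplus_{i\in Q_0}T_i$, where
$$T_i=P_i\quad(i\in Q_0^*),\qquad T_k=\bigl(P_k\xrightarrow{u_k}P_{k'}\bigr)\quad(k\in X),$$
with $P_i$ and $P_{k'}$ in degree $0$. By \eqref{eq:coker} we have $e\Gamma e_k=e\Gamma u_k$, so $u_k$ is a left $\add(e\Gamma)$-approximation. By Proposition \ref{prop:OR}, the algebra $E=\End(T)$ is derived equivalent to $\Gamma$. Writing $e_i\in E$ for the projection onto $T_i$, we have $eEe=e\Gamma e$. For $i\in Q_0$ and $l\in X$, the definition of morphisms in the homotopy category gives
\begin{equation}\label{eq:hom}
\Hom(T_l,P_i)=e_i\ell_l,\qquad \Hom(T_l,P_i[1])=e_i(\Gamma e_l/\Gamma u_l).
\end{equation}
In particular, $\chi$ defines a morphism $\hat\chi:T_{x_2}\to P_{x_1}$.

\begin{theorem}\label{thm:iso}
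The algebras $\Lambda$ and $E$ are isomorphic.
\end{theorem}

\begin{proof}
Define $\Phi:KQ\to E$ by $\Phi(e_i)=e_i$ and the following rules.
\begin{itemize}
\item An arrow of $Q^*$ goes to its image in $e\Gamma e=eEe$.
\item $\Phi(v_k):P_{k'}\to T_k$ is the inclusion in degree $0$.
\item $\Phi(w_k):T_k\to P_{s(\theta_k)}$ is given by $h_k\in\ell_k$.
\item $\Phi(\sigma):T_{x_1}\to T_{x_2}$ has components $q$ in degree $-1$ and $\psi$ in degree $0$. It is a chain map since $pq=\psi\zeta$.
\end{itemize}
The generators of $I$ lying in $KQ^*$ go to zero by Lemma \ref{lem:rel}(1). The elements $h_k-w_kv_k$ and $\sigma\omega-\eta\psi$ go to zero by construction, and $\tau\beta$, $\psi\gamma$, $\gamma\sigma-\phi\rho$ by Lemma \ref{lem:rel}(2). So do $\alpha\tau$, $\omega\phi$ and $\omega\gamma$, because $\Phi(v_k)u_k=0$, while $\Phi(\tau)=pq$, $\Phi(\phi)=\zeta\lambda$ and $\Phi(\gamma)=\zeta\hat\chi$. We obtain a homomorphism $\Phi:\Lambda\to E$, and we prove in three steps that it is bijective.

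\smallskip
\emph{Step 1: $e\Lambda e\to eEe$ is bijective.} By Lemma \ref{lem:rel}(3) and Proposition \ref{prop:span}, the family $\mathcal B$ spans $e\Lambda e$. By \eqref{eq:basis}, $\Phi$ maps it to a basis.

\smallskip
\emph{Step 2: $e\Lambda e_k\to eEe_k$ is bijective for $k\in X$.} By \eqref{eq:hom} and Proposition \ref{prop:ann}, and since $e\chi=0$, we have $eEe_k=e\Gamma h_k=eEe\,\Phi(w_k)$. So the map is onto a space of dimension at least $N_k-1$.

On the other hand, $e\Lambda e_k=e\Lambda e\,w_k$; for $k=x_1$ this uses $\gamma\sigma=\phi\rho$. Thus $e\Lambda e_k$ is spanned by the products $\pi w_k$, where $\pi$ is a $g$-path ending at $s(\theta_k)$. Since $\tau\beta=0$ and $\psi\gamma=0$, we need only those $\pi$ for which $\pi\theta_k$ is a $g$-path, and there is one of each length. Those of length at least $N_k-1$ end with $A_{g(\theta_k)}$ and contribute zero, because
$$c_\delta A_\delta\beta=\delta\tau\beta=0,\qquad
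c_\psi A_\psi\rho=\psi\phi\rho=\psi\gamma\sigma=0,\qquad
c_\epsilon A_\epsilon\gamma=(\epsilon\psi-\rho\omega)\gamma=0.$$
Hence $\dim e\Lambda e_k\leqslant N_k-1$, which proves the assertion. Together with Step 1, it shows that $\Phi$ maps $e\Lambda$ bijectively onto $eE$.

\smallskip
\emph{Step 3: $e_k\Lambda\to e_kE$ is bijective for $k\in X$.} As $T_k$ is the cone of $u_k$, there is an exact sequence
$$\Hom(T,P_k)\xrightarrow{\ u_k\ }e_{k'}E\xrightarrow{\ \Phi(v_k)\ }e_kE\xrightarrow{\ \partial\ }\Hom(T,P_k[1]),$$
where $\partial$ takes the component in degree $-1$.

By \eqref{eq:hom} and Proposition \ref{prop:ann}, the first term is spanned by $e_k\Gamma e\cdot eE$ and, if $k=x_1$, by $\hat\chi$. The right $e\Gamma e$-module $e_k\Gamma e$ is generated by $q$ for $k=x$, by $\lambda,\chi$ for $k=x_1$, and by $q\lambda,q\chi$ for $k=x_2$. Now $pq=\Phi(\tau)$ for type IV, while for type V
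$$\zeta\lambda=\Phi(\phi),\qquad \zeta\chi=\Phi(\gamma\eta),\qquad \zeta\hat\chi=\Phi(\gamma),\qquad pq=\psi\zeta.$$
So the image of the first map lies in $\Phi(J_k)$, where
$$J_x=\tau\Lambda,\qquad J_{x_1}=\phi\Lambda+\gamma\Lambda,\qquad J_{x_2}=\psi J_{x_1}.$$
The relations $\alpha\tau=\omega\phi=\omega\gamma=0$ and $\eta\psi=\sigma\omega$ give $v_kJ_k=0$. If $r\in e_{k'}\Lambda$ and $\Phi(v_kr)=0$, then exactness and Step 2 give $r\in J_k$, so $v_kr=0$. Hence $\Phi$ maps $v_k\Lambda$ bijectively onto $\Phi(v_k)E=\Ker\partial$.

Modulo $v_k\Lambda$, the space $e_k\Lambda$ is spanned by $e_k$ and, if $k=x_2$, by $\sigma$. The map $\partial\Phi$ sends these elements to $e_k$ and $q$. By \eqref{eq:coker} and \eqref{eq:hom}, these images form a basis of $\Hom(T,P_k[1])$. This completes Step 3 and the proof.
\end{proof}

Since $E$ is derived equivalent to $\Gamma=\Lambda^\Delta$, Theorem \ref{thm:iso} proves Theorem 2. It also shows that $\Lambda$ is finite-dimensional. The remaining assertions of Theorem 1 now follow from Theorems \ref{thm:inv} and \ref{thm:ES}(1).\qed

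\end{document}
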